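# Can obstacles speed up an invasion? Optimal speed limits for fronts in general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Hamel and Nadirashvili proved that reflecting obstacles cannot speed up a Fisher–KPP invasion. We study this principle beyond the KPP case. We prove it for all scalar monostable, ignition and bistable fronts, with strict slowing in periodic domains, by means of a new monotonicity formula. We then show that it fails for the monostable Lotka–Volterra competition system: a periodic array of obstacles can multiply the speed in every direction by an arbitrarily large factor, even when the planar speed is linearly determined. For this system we find the optimal speed limit independent of the resident's rates, a sharp threshold $d=4$ for the ratio of the diffusivities, and the exact speed in exterior domains for all parameters.

## 1. Introduction

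A *domain* is a connected open set $\Omega\subset\mathbb R^N$, $N\ge2$, with locally $C^2$ boundary, outward normal $\nu$ and geodesic distance $d_\Omega$. We call it *admissible* if $H^1(\Omega)$ embeds in $L^{2\chi}(\Omega)$ for some $\chi>1$. This class contains all extension domains and all domains with a uniform interior cone condition. Some such condition is needed, because the speed in a cusp can be infinite [BHN2].

We consider, with Neumann boundary conditions, the equation
$$u_t=\Delta u+f(u)\tag{1}$$
and the competition system
$$u_t=\Delta u+u(1-u-av),\qquad v_t=d\Delta v+rv(1-v-bu),\tag{2}$$
where $0<a<1<b$ and $d,r>0$. In the notation of [YS], $a=a_1$, $b=a_2$, $d=d_2/d_1$, $r=r_2/r_1$, and the unit of speed is $\sqrt{d_1r_1}$.

In (1), $f$ is Lipschitz on $[0,1]$ with $f(0)=f(1)=0$, and we assume that there is a planar front with speed $c_f>0$:
$$\Phi''+c_f\Phi'+f(\Phi)=0,\qquad \Phi'<0,\qquad \Phi(-\infty)=1,\quad\Phi(+\infty)=0 .$$
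This covers monostable $f$ (with $c_f$ the minimal speed), ignition $f$, and bistable $f$ with $\int_0^1f>0$.

For (2), *invasion data* are $u_0,v_0\in C(\overline\Omega;[0,1])$ with $u_0\not\equiv0$ and $(u_0,v_0)=(0,1)$ outside a compact set $S$. Put
$$\alpha=1-a,\qquad c_0=2\sqrt\alpha .$$
There is $c_*\in[c_0,2]$ such that planar fronts joining $(1,0)$ to $(0,1)$, with strictly monotone components, exist exactly for speeds $c\ge c_*$ [K]. On $\mathbb R$, solutions with invasion data satisfying $u_0<1$ and $v_0>0$ tend to $(1,0)$ uniformly on $|x|\le ct$, for every $c<c_*$ [LLW, LWL]. The speed is *linearly determined* if $c_*=c_0$. This holds under the condition of Lewis, Li and Weinberger [LLW],
$$d\le2,\qquad r(ab-1)\le(2-d)\alpha .\tag{3}$$
See [WXZ, MXZ] for the current theory on the line.

### Previous results

For KPP nonlinearities, the speed in any extension domain is at most $c_f$ [BHN2]. In a periodic domain it is strictly smaller, unless the domain is invariant in the direction of propagation [BHN1]. Both proofs rely on linearization.

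For other $f$, the best general bound I know is $2\sqrt{\sup f(s)/s}$, which comes from heat kernel estimates; see [Du]. For $f=u(1-u)(u-\theta)$ it equals $1-\theta$, whereas $c_f=(1-2\theta)/\sqrt2$. The speed $c_f$ had been obtained in special geometries, such as exterior domains, cylindrical branches and funnels [BHM, GHS, HZ].

For (2), Yan and Sheng [YS] proved that in extension domains $u$ spreads no faster than $2$, and that the pair $(u,v)$ spreads no faster than $c_*$ if $d=1$ and $ab\le1$. They left a general bound for the pair open. In exterior domains they placed the speeds in $[c_0,\max(2,\sqrt{2d})]$, and identified them when $d=1$ and $ab\le1$.

### New results

Throughout, $\delta(x)=d_\Omega(x,S)$. For bounded $S$ we have $\delta(x)\ge|x|-C$, so our upper bounds apply to all the directional speeds defined in [BHN2, YS].

**Theorem 1 (obstacles never speed up a scalar front).** Let $\Omega$ be admissible, and let $u$ solve (1) with $0\le u_0\le1$ and $u_0=0$ outside a set $S$.

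**(a)** For every $c>c_f$, $\ \sup_{\delta(x)\ge ct}u(t,x)\to0$ as $t\to\infty$. If $S$ is bounded, then moreover
$$\lim_{R\to\infty}\ \sup_{t\ge1}\ \sup_{\delta(x)\ge c_ft+R}u(t,x)=0 .$$

**(b)** Suppose that $\Omega$ is invariant under a lattice of translations, of any rank, and that $\overline\Omega$ has compact quotient. Let $e$ be a unit vector with $e\cdot\nu\not\equiv0$. There is $c=c(\Omega,e,f)<c_f$ such that $\sup_{x\cdot e\ge ct}u(t,x)\to0$ whenever $S\subset\{x\cdot e\le0\}$.

If $e\cdot\nu\equiv0$, the planar front itself is a solution in $\Omega$.

**Theorem 2 (fast domains for the system).** Let $\kappa>0$ and $0<\beta<c_0$. Put $s_-=c_0-\beta$, and assume that $s_+=\min\{2+\kappa,\ d\kappa-2\sqrt{dr}\}$ is positive. Let
$$0<c<\Gamma:=\frac{\kappa^{-1}+\beta^{-1}}{(\kappa s_+)^{-1}+(\beta s_-)^{-1}} .$$

**(a)** There is a smooth periodic tube around the $x_1$-axis in which every solution of (2) with invasion data tends to $(1,0)$ uniformly on $\{0\le x_1\le ct\}$.

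**(b)** There is a smooth domain, periodic in all $N$ variables, in which the same holds on $\{|x|\le ct/\sqrt N\}$. For $N=2$ it is the complement of a periodic array of bounded obstacles.

Define the *speed limit* $\bar c=\bar c(a,b,d,r)$ as the infimum of all $c$ such that
$$\sup_{\delta(x)\ge ct}\big(u+1-v\big)(t,x)\to0$$
in every admissible domain and for all invasion data. The analogue of Theorem 1 would be $\bar c=c_*$.

**Theorem 3 (the speed limit).**

**(a)** For all parameters, $c_*\le\bar c\le2$. For every $a$ and $\varepsilon>0$ there is $d_0$ such that $\bar c\ge2-\varepsilon$ whenever $d\ge d_0(1+r)$.

**(b)** We have $\bar c=c_*=c_0$ if (3) holds, and also if $d<4$ and $r\le r_0(a,b,d)$, for some $r_0>0$.

**(c)** For any $a,b,d$, we have $c_*=c_0$ for small $r$. However, if $d\ge4$ and $(1+\sqrt d)\sqrt\alpha\le2$, then
$$\lim_{r\to0}\bar c=\frac{d}{4(\sqrt d-1)}\,c_0 .$$
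If $a>5/9$, then for every $d>4$ we have $\bar c>c_*$ for small $r$.

So for $a>5/9$ and a slowly reproducing resident, geometry can accelerate the invasion if $d>4$ and cannot if $d<4$.

**Corollary.** For every $\Lambda>1$ there are parameters with $c_*=c_0$, and a smooth periodic domain, in which every invasion has speed at least $\Lambda c_*$ in every direction.

A single bounded obstacle has no such effect.

**Theorem 4 (exterior domains).** Let $\mathbb R^N\setminus\Omega$ be compact. For all parameters and all invasion data, $(u,v)\to(1,0)$ uniformly on $|x|\le ct$ if $c<c_*$, and $(u,v)\to(0,1)$ uniformly on $|x|\ge ct$ if $c>c_*$.

The mechanism behind Theorem 2 is as follows. A tube with cross-section proportional to $e^{-\kappa x_1}$ acts on the invader as a drift $\kappa$ and on the resident as a drift $d\kappa$. For large $d$, the resident is therefore depleted ahead of the front. When the tube widens again, the delay depends only on the invader's diffusivity.

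We do not determine $\bar c$ for all parameters, nor the exact threshold in $d$ when $a\le5/9$.

## 2. Preliminaries

Solutions are the bounded solutions given by Duhamel's formula for the Neumann heat semigroup. For data in $H^1$, they belong to $C([0,\infty);H^1)$, with time derivative and Laplacian in $L^2_{loc}([0,\infty);L^2)$. For data in $L^2$, the same holds for positive times.

We use exponential weights, as in Davies' method [Da]. A *phase* is a locally Lipschitz function $\rho$ on $\Omega$ with $|\nabla\rho|\le1$. The phases
$$\rho_n=\min(\rho,\,n-|x|)$$
increase to $\rho$, and eventually equal $\rho$ on each compact subset of $\Omega$. For $\lambda>0$, the weight $e^{\lambda\rho_n}$ and its gradient are bounded and integrable. All weighted computations are made with $\rho_n$. The integrated inequalities then pass to $\rho$ by monotone convergence and Fatou's lemma.

Let $\mathcal B(x_0)$ be the geodesic ball of radius $1$ about $x_0\in\Omega$. Admissibility is used only in the following standard estimate.

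**Lemma 5.** Let $\Omega$ be admissible. Let $z\ge0$ be bounded and satisfy $z_t\le D\Delta z+Kz$ in $(t-1,t]\times\mathcal B(x_0)$, with the Neumann condition on $\partial\Omega$. Then
$$z(t,x_0)^2\le C(\Omega,D,K)\int_{t-1}^t\int_{\mathcal B(x_0)}z^2 .$$

*Proof.* This is Moser's iteration [Mo]. Take nested cutoffs $\zeta_j$, depending on time and on $d_\Omega(x_0,\cdot)$, with derivatives $O(2^j)$. Testing with $\zeta_j^2z^{2k-1}$, $k\ge1$, produces no boundary term and gives
$$\sup_s\|\zeta_jz^k\|_{L^2}^2+\int\|\zeta_jz^k\|_{H^1}^2\,ds\le Ck^24^j\iint_{\operatorname{supp}\zeta_j}z^{2k}.$$
By the Sobolev and Hölder inequalities, the left side controls the squared space-time $L^{2\theta}$ norm of $\zeta_jz^k$, where $\theta=2-1/\chi>1$. Iterate with $k=\theta^j$. ∎

If $0\le z\le1$ and $G\ge0$ is increasing and positive on $(0,1]$, then $z^2\le\varepsilon^2+G(z)/G(\varepsilon)$. Also, $\mathcal B(x_0)$ lies in a Euclidean unit ball. Hence in Lemma 5, $z(t,x_0)$ is uniformly small as soon as $\iint G(z)$ is small.

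## 3. Proof of Theorem 1

In this section $c$ denotes $c_f$. Define $p$ on $[0,1]$ by $p(\Phi)=-\Phi'$ and $p(0)=p(1)=0$, and put $P(s)=\int_0^sp$. On $(0,1)$ we have $p>0$ and
$$pp'=cp-f.\tag{4}$$
The function $p$ is Lipschitz. Indeed, $y=\Phi''/\Phi'=-p'(\Phi)$ solves $y'=-y^2-cy-f'(\Phi)$ on all of $\mathbb R$. It must be bounded, since otherwise it would blow up forwards or backwards.

### The monotonicity formula

For a phase $\rho$, put $\omega=e^{c(\rho-ct)}$ and
$$E=\int_\Omega\omega\big(|\nabla u|^2+p(u)^2\big),\qquad M=\int_\Omega\omega P(u),$$
$$\mathcal D=\int_\Omega\omega\Big((u_t-cp(u))^2+|c\nabla u+u_t\nabla\rho|^2\Big).$$
Weighted energies in a moving frame are classical [FM, LMN]. An, Henderson and Ryzhik [AHR] introduced the related energy $\int e^{c(x-ct)}(u_x+p(u))^2$ on the line. The point of the next proposition is that it needs no translation invariance: the domain and the phase are arbitrary.

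**Proposition 6.** Let $u_0\in H^1(\Omega;[0,1])$ have bounded support, on which $\rho$ is bounded above. For $0\le s\le t$,
$$E(t)+\int_s^t\mathcal D\le E(s),\tag{5}$$
$$M(t)\le e^{-c^2t}(M+E)(0)+(c^2+c+1)\int_0^te^{-c^2(t-\tau)}E(\tau)\,d\tau.\tag{6}$$

*Proof.* Integrate by parts, and use the Neumann condition, (4) and (1):
$$\begin{aligned}E'&=-c^2E+2\int\omega\,u_t\big(-\Delta u-c\nabla\rho\cdot\nabla u+cp-f\big)\\
&=-\int\omega\big(c^2|\nabla u|^2+c^2p^2+2u_t^2+2cu_t\nabla\rho\cdot\nabla u-2cpu_t\big)\\
&=-\mathcal D-\int\omega\,(1-|\nabla\rho|^2)\,u_t^2 .\end{aligned}$$
This gives (5). Next, $M'=-c^2M+\int\omega pu_t$, and $pu_t\le(c+1)p^2+(u_t-cp)^2$. Hence $(M+E)'\le-c^2M+(c+1)E$, which gives (6). ∎

By comparison, we may assume $u_0=(1-\delta)_+$. Suppose first that $S$ is bounded, that $\rho(x_0)=0$, and that $E(t)\le e^{-\sigma t}E(0)$ for some $\sigma\in[0,c^2)$. Since $\rho\ge-1$ on $\mathcal B(x_0)$, (6) gives
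$$\int_{\mathcal B(x_0)}P(u(t))\le Ce^{(c^2-\sigma)t}\int_{\{\delta<1\}}e^{c\rho},\tag{7}$$
where $C$ depends only on $f$ and $\sigma$. If the same $\sigma$ works for all bounded $S$, then (7) extends to unbounded $S$ by monotone approximation with the sets $S\cap B_n$.

### Proof of (a)

By (5) we may take $\sigma=0$. Choose $\rho=-d_\Omega(x_0,\cdot)$. On $\{\delta<1\}$ we have both $\rho\le1-\delta(x_0)$ and $\rho(x)\le-|x-x_0|$. So the last integral in (7) is at most $C_\varepsilon e^{-c(1-\varepsilon)\delta(x_0)}$ for every $\varepsilon\in(0,1)$. If $S$ is bounded, it is at most $C_Se^{-c\delta(x_0)}$. Lemma 5 gives both assertions. ∎

### Proof of (b)

We show that the dissipation controls the energy. Let $S$ be bounded. At almost every fixed time, put
$$z=p(u),\qquad V=\nabla u+ze,\qquad h=u_t-cz .$$
Let $K$ be the Lipschitz constant of $p$. From (1), (4) and the Neumann condition,
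$$|\nabla z|\le K(z+|V|),\qquad \operatorname{div}V=h+p'(u)\,V\cdot e,$$
$$\int_{\partial\Omega}\zeta z\,e\cdot\nu=\int_\Omega(\nabla\zeta\cdot V+\zeta\operatorname{div}V)\qquad\text{for }\zeta\in C_c^\infty(\mathbb R^N).\tag{8}$$

Choose a ball $B$ whose lattice translates cover $\overline\Omega$. Choose a bounded connected open set $Q$, a finite union of Lipschitz domains, with $\Omega\cap B\subset Q\subset\Omega$. We claim that
$$\int_Qz^2\le C(\Omega,e,f)\int_Q(|V|^2+h^2).\tag{9}$$

Suppose not. After normalizing, we obtain $z_n\ge0$ and $V_n$ that satisfy (8), with $\|z_n\|_{L^2(Q)}=1$, $|\nabla z_n|\le K(z_n+|V_n|)$, and $V_n,\operatorname{div}V_n\to0$ in $L^2(Q)$. A subsequence of $z_n$ converges weakly in $H^1(Q)$ and strongly in $L^2(Q)$ to some $z\not\equiv0$ with $|\nabla z|\le Kz$.

Then $|\nabla\log(z+\varepsilon)|\le K$ for all $\varepsilon>0$, so $\inf_Qz>0$. But (8) gives $z\,e\cdot\nu=0$ on $\partial\Omega\cap B$. This contradicts $e\cdot\nu\not\equiv0$, and proves (9).

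Now take $\rho=(1-\varepsilon)(x-x_0)\cdot e-\varepsilon|x-x_0|$, so that $|\nabla\rho-e|\le2\varepsilon$. The translates of $Q$ have bounded overlap, and $\rho$ has bounded oscillation on each. Summing (9) with weights gives $E\le C\int\omega(|V|^2+h^2)$. Since
$$cV=(c\nabla u+u_t\nabla\rho)-h\nabla\rho+cz(e-\nabla\rho),$$
we get $E\le C\mathcal D+C\varepsilon^2E$, with $C$ independent of $\varepsilon$, $x_0$ and $S$.

So there is $\sigma\in(0,c^2)$ such that $\mathcal D\ge\sigma E$ for all small $\varepsilon$. By (5), $E(t)\le e^{-\sigma t}E(0)$. For $S\subset\{x\cdot e\le0\}$, (7) becomes
$$\int_{\mathcal B(x_0)}P(u(t))\le C_\varepsilon\exp\big((c^2-\sigma)t-c(1-\varepsilon)\,x_0\cdot e\big).$$
Fix $\varepsilon$ so small that $(c-\sigma/c)/(1-\varepsilon)<c$, and apply Lemma 5. ∎

## 4. Upper bounds for the system

Put $w=1-v$, $Z=(u,w)$, $\mathsf D=\operatorname{diag}(1,d)$ and $\mathbf 1=(1,1)$. Then (2) becomes $Z_t=\mathsf D\Delta Z+F(Z)$, with
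$$F_1=u(\alpha-u+aw),\qquad F_2=r(1-w)(bu-w).$$
This system is cooperative on the invariant square $[0,1]^2$, so the comparison principle holds there. Note that $F_1\le u$ and $F_2\le rbu$.

In this section $\Omega$ is admissible, and $\omega=e^{2m\delta}$ with $m>0$, truncated as in Section 2.

**Lemma 7.** Let $G\ge0$ be increasing and positive on $(0,1]$, and let $k\ge2$. If $\int\omega\,(G(u)+w^k)\le Ce^{\lambda t}$, then $\sup_{\delta\ge ct}(u+w)\to0$ for every $c>\lambda/(2m)$.

*Proof.* For every such $c$, the integral of $G(u)+w^k$ over $\{\delta\ge ct\}$ tends to $0$. By Lemma 5, $u\to0$ uniformly on each of these sets. Given $\varepsilon>0$, the function $z=w+\varepsilon$ therefore satisfies $z_t\le d\Delta z+rbz$ on them for large $t$. Lemma 5 gives $\limsup_{t\to\infty}\sup_{\delta\ge ct}w\le C\varepsilon$. ∎

Suppose that $z_t=D\Delta z+g$ with the Neumann condition, and that $G\in C^2[0,1]$ has $G''>0$ on $(0,1]$. Integrate by parts and use
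$$-G''|\nabla z|^2+2m|G'||\nabla z|\le m^2G'^2/G''.$$
This gives
$$\frac d{dt}\int\omega\,G(z)\le\int\omega\Big(Dm^2\,\frac{G'(z)^2}{G''(z)}+G'(z)\,g\Big).\tag{10}$$
In our applications the quotient extends by $0$ at $z=0$. Inequality (10) also holds for $G(s)=s^\ell$ with $1<\ell<2$, by approximation with $(s+\varepsilon)^\ell$.

For $Y=\int\omega w^k$, inequality (10) and Young's inequality give
$$Y'\le\Big(\frac k{k-1}\,dm^2+krb\Big)Y+rb\int\omega u^k.\tag{11}$$

### 4.1. The bound $\bar c\le2$

By (10) with $G=s^2$ and $m=1$, we have $\int e^{2\delta}u^2\le Ce^{4t}$. Now let $m<\min(1,1/d)$. Splitting the integral at $\delta=2t$ gives
$$\int e^{2m\delta}u^2\le C(1+t)^Ne^{4mt}.$$
For $Y=\int\omega w^2$, (10) gives
$$Y'\le2dm^2Y+2rb\int\omega uw\le3mY+C\int\omega u^2 .$$
Hence $Y\le C(1+t)^Ne^{4mt}$, and Lemma 7 gives $\bar c\le2$.

### 4.2. Under (3), $\bar c\le c_0$

We use the supersolution of [LLW], with a resolvent in place of the exponential. Let $g\in H^1(\Omega)$ solve $-\Delta g+\alpha g=K1_S$ with the Neumann condition. It is bounded, continuous and positive on $\overline\Omega$. Choose $K$ so that $g\ge1$ on $S$.

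Put $U=e^{2\alpha t}g$ and $W=U/a$. Then
$$U_t-\Delta U\ge\alpha U,\qquad W_t-d\Delta W\ge(2-d)\alpha W .$$
Let $\bar Z=(\min(U,1),\min(W,1))$. Where $U<1$ we have $F_1(\bar Z)\le\alpha U$, and where $W<1$ we have $F_2(\bar Z)\le r(ab-1)_+W$. By (3), $\bar Z$ is a supersolution, so $Z\le\bar Z$.

For $m<\sqrt\alpha$, testing the equation for $g$ with $\omega g$ gives $(\alpha-m^2)\int\omega g^2\le K\int_Sg$. Thus $\int\omega(u^2+w^2)\le Ce^{4\alpha t}$. Apply Lemma 7 and let $m\uparrow\sqrt\alpha$.

### 4.3. For $d<4$ and small $r$, $\bar c\le c_0$

Take $m=\sqrt\alpha$. We correct $s^2$ by a logarithm:
$$\eta(s)=\frac1{2(3-\log s)}\le\frac16,\qquad G(s)=s^2\sqrt{\eta(s)} .$$
Since $s\eta'=2\eta^2$, we have $sG'=(2+\eta)G$ and $s^2G''=(2+3\eta+3\eta^2)G$. Therefore
$$\frac{G'^2}{G''}+sG'=\Big(4-\frac{\eta^2(2-3\eta)}{2+3\eta+3\eta^2}\Big)G\le\Big(4-\frac{\eta^2}2\Big)G .$$
Put $X=\int\omega G(u)$ and $H=\int\omega\,\eta(u)^2G(u)$. By (10),
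$$X'\le4\alpha X-\frac\alpha2H+3a\int\omega\,wG(u).$$

Choose $k\ge3$ such that $2\varepsilon:=\alpha\big(4-\frac{kd}{k-1}\big)>0$. At points where $3aw>\alpha\eta(u)^2/4$, we have $G(u)\le C\eta(u)^{2k}\le C'w^k$. Also $u^k\le C\eta(u)^2G(u)$ everywhere. Together with (11), this gives
$$X'\le4\alpha X-\frac\alpha4H+C_1Y,\qquad Y'\le(4\alpha-2\varepsilon+krb)Y+C_2rH,$$
where $C_1$ and $C_2$ depend only on $a,b,d$.

Let $K=C_1/\varepsilon$. If $krb\le\varepsilon$ and $KC_2r\le\alpha/4$, then $(X+KY)'\le4\alpha(X+KY)$. Lemma 7 gives $\bar c\le c_0$.

### 4.4. For $d\ge4$, $\limsup_{r\to0}\bar c\le dc_0/(4(\sqrt d-1))$

Take $m=\sqrt\alpha/(\sqrt d-1)$ and $\ell=1+m/\sqrt\alpha\in(1,2]$. Then
$$\lambda:=\frac{\ell}{\ell-1}m^2+\ell\alpha=(m+\sqrt\alpha)^2=dm^2 .$$
Given $\varepsilon>0$, choose $k\ge2$ with $\frac k{k-1}\lambda\le\lambda+\varepsilon$. Let $X=\int\omega u^\ell$. Considering separately the cases $\ell aw\le\varepsilon$ and $\ell aw>\varepsilon$, we get $\ell a\,u^\ell w\le\varepsilon u^\ell+C_1w^k$. So (10) and (11) give
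$$X'\le(\lambda+\varepsilon)X+C_1Y,\qquad Y'\le(\lambda+\varepsilon+krb)Y+rbX .$$
With $K=C_1/\varepsilon$ and $r$ small, $(X+KY)'\le(\lambda+3\varepsilon)(X+KY)$. Lemma 7 gives $\bar c\le(\lambda+3\varepsilon)/(2m)$. Finally,
$$\frac\lambda{2m}=\frac{dm}2=\frac{dc_0}{4(\sqrt d-1)} .$$

### 4.5. For any $d$ and small $r$, $c_*=c_0$

Let $m=\sqrt\alpha$ and $\mu=\min(m/2,m/d)$. Put $U(\xi)=1$ for $\xi\le0$, and $U(\xi)=(1+m\xi)^{1/2}e^{-m\xi}$ for $\xi>0$. The corner at $0$ is concave. For $\xi>0$ we have $U\le e^{-\mu\xi}$ and
$$-U''-c_0U'=\Big(\alpha+\frac{\alpha}{4(1+m\xi)^2}\Big)U .$$
Let $W=\min(1,\varepsilon e^{-\mu\xi})$, with $\varepsilon\in(0,1)$ so small that $aW\le\alpha/(4(1+m\xi)^2)$ for $\xi\ge0$. Where $W<1$,
$$-dW''-c_0W'\ge m\mu W\ge m\mu\varepsilon U .$$
If $rb\le m\mu\varepsilon$, then $(U,W)(x-c_0t)$ is a supersolution on $\mathbb R$. A translate of it lies above any given compactly supported datum. Hence $c_*\le c_0$.

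## 5. Local comparison and exterior domains

In this section and the next, every domain is either an exterior domain or uniformly smooth. We also use the one-dimensional system with a bounded drift $q$:
$$Z_t=\mathsf D\,(Z_{xx}-q(x)Z_x)+F(Z).\tag{12}$$

**Lemma 8.** Let $Z$ and $\tilde Z$ be $[0,1]^2$-valued solutions in $\Omega\cap B_R(y)$, satisfying the Neumann condition on $\partial\Omega\cap B_R(y)$. If $Z(0)\ge\tilde Z(0)$ there, then
$$Z(t,x)\ge\tilde Z(t,x)-Ce^{Ct+|x-y|-R}\,\mathbf 1,$$
with $C$ independent of $R$ and $y$. The same holds for (12), with $C$ depending on $q$ only through $\sup|q|$.

*Proof.* The difference $\tilde Z-Z$ solves a linear cooperative system with bounded coefficients. Let
$$\psi(x)=\sqrt{1+|x-y|^2}-\vartheta(\operatorname{dist}(x,\partial\Omega)),$$
where $\vartheta$ is smooth, $\vartheta(s)=s$ near $0$, and $\vartheta$ is constant outside a small interval. Omit the last term if there is no boundary. Then $\psi$ has bounded first and second derivatives, and $\partial_\nu\psi\ge0$. For large $C$, the function $Ce^{Ct+\psi-R}\mathbf 1$ is a supersolution of the linear system and exceeds $\mathbf 1$ on $\partial B_R(y)$. ∎

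Fix $\gamma=\alpha/2<1/2$. Since $F(\gamma,0)\ge0$, the spatially constant solution starting at $(\gamma,0)$ is nondecreasing. It converges to $\mathbf 1$, the only zero of $F$ in $[\gamma,1]\times[0,1]$. Lemma 8 therefore gives:

> **(U)** For each $\varepsilon>0$ there are $R$ and $\tau$ such that $u(t,\cdot)\ge\gamma$ on $\Omega\cap B_R(x)$ implies $Z(t+\tau,x)\ge(1-\varepsilon)\mathbf 1$. The same holds for (12).

The component $u$ is a supersolution of $z_t=\Delta z+z(\alpha-z)$. Bounded solutions of this equation with nonnegative nonzero data tend to $\alpha$ locally uniformly in $\overline\Omega$. This hair-trigger effect holds in exterior domains [BHN2] and in uniformly smooth domains [R]. With (U), it gives:

> **(H)** For all invasion data, $Z\to\mathbf 1$ locally uniformly in $\overline\Omega$.

### Proof of Theorem 4

*Lower bound.* Let $0\le c<c'<c_*$. Let $\tilde Z$ solve the system on $\mathbb R$ with datum $(\varphi,0)$, where $\varphi\not\equiv0$ is continuous, $0\le\varphi\le\gamma$, and $\operatorname{supp}\varphi\subset[-1,0]$. Choose $T$ such that $\tilde u(T,\cdot)\ge3/4$ on $[0,c'T+1]$.

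Apply Lemma 8 in $\mathbb R^N$ to the planar solutions $\tilde Z(t,(x-y)\cdot e)$. We obtain $R$ with the following property. If $B_R(y)\subset\Omega$ and $u(t,\cdot)\ge\gamma$ on
$$B_R(y)\cap\{-1\le(x-y)\cdot e\le0\},$$
then $u(t+T,y+se)\ge\gamma$ for $0\le s\le c'T+1$.

Take $y=(\varrho-1)e$ with $\varrho$ large. The displayed set then lies in $B_\varrho$, because $(\varrho-1)^2+R^2<\varrho^2$. Since $e$ is arbitrary, $u\ge\gamma$ on $[t_0,\infty)\times(\Omega\cap B_\varrho)$ implies $u\ge\gamma$ on $[t_0+T,\infty)\times(\Omega\cap B_{\varrho+c'T})$. Start from (H), iterate, and apply (U).

*Upper bound.* Let $c>c'>c_*$. Let $\Psi$ be the planar front with speed $c_*$, whose components decrease strictly from $1$ to $0$. Both components of $F'(\mathbf 1)\mathbf 1=(-\alpha,-r(b-1))$ are negative. So there is $A$ such that $F(\Psi+s\mathbf 1)\le F(\Psi)$ on $(-\infty,-A]$ for all small $s\ge0$.

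Let $\zeta$ be a smooth cutoff equal to $1$ on $(-\infty,-A]$ and to $0$ on $[-A+1,\infty)$. Put $\bar\Psi=\Psi+\varepsilon\zeta\mathbf 1$. Then
$$-\mathsf D\bar\Psi''-c'\bar\Psi'-F(\bar\Psi)=-(c'-c_*)\Psi'+F(\Psi)-F(\bar\Psi)-\varepsilon(\zeta''\mathsf D+c'\zeta')\mathbf 1 .$$
This is nonnegative outside $[-A,-A+1]$. On that interval, the first term dominates if $\varepsilon$ is small.

So $\min(\bar\Psi,\mathbf 1)(x\cdot e-c't-A')$ is a supersolution in $\mathbb R^N$. For large $A'$ it equals $\mathbf 1$ near $S\cup\partial\Omega$, for all $t\ge0$ and all unit vectors $e$. It therefore lies above $Z$. Take $e=x/|x|$ with $|x|\ge ct$. ∎

## 6. Proof of Theorem 2

Choose $0<s_0<s_-$ and $0<s_1<s_+$ such that
$$c<\frac{\kappa^{-1}+\beta^{-1}}{(\kappa s_1)^{-1}+(\beta s_0)^{-1}} .\tag{13}$$

### Step 1. Two travelling subsolutions

We use a classical profile [AW]. Let $0<\theta<g$ and $\sigma<2\sqrt g$. There is a continuous nonincreasing $\phi$, equal to $\theta$ on $(-\infty,0]$ and to $0$ near $+\infty$, such that
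$$\phi''+\sigma\phi'+\phi(g-\phi)\ge0$$
in the sense of distributions.

To see this, note that since $\phi'\le0$ it suffices to treat $\sigma\ge0$. Solve the corresponding equation with $\phi(0)=\theta$ and $\phi'(0)=0$. The solution decreases while it is positive. If it stayed positive it would tend to $0$, which is impossible by Sturm comparison, as $\sigma^2<4g$. Extend it by $0$ after its first zero.

*The slow wave.* Let $\phi_0$ be the profile for $(\theta,g,\sigma)=(\gamma,\alpha,s_0+\beta)$. Since $\phi_0'\le0$ and $F_2(\phi_0,0)\ge0$, the pair $(\phi_0(x-s_0t),0)$ is a subsolution of (12) for every drift $q\ge-\beta$.

*The fast wave.* Fix $\theta\in(\max(\gamma,1/b),1)$. Choose $\varepsilon\in(0,1)$ so small that $g=1-a\varepsilon$ satisfies $g>\theta$ and $s_1-\kappa<2\sqrt g$. Let $\phi_1$ be the profile for $(\theta,g,s_1-\kappa)$. Put $\mu=\sqrt{r/d}$ and
$$k=(d\kappa-s_1)\mu-d\mu^2-r=\mu\big(d\kappa-s_1-2\sqrt{dr}\big)>0 .$$
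Let
$$V(\xi)=\eta\Big(1+\frac rke^{\mu\xi}\Big),$$
with $\eta>0$ so small that $V\le\varepsilon$ on the support of $\phi_1$. Then
$$(d\kappa-s_1)V'-dV''=r\eta e^{\mu\xi}+r(V-\eta)\ \ge\ rV(1-V-b\phi_1).$$
Indeed, for $\xi\ge0$ the middle expression is at least $rV$. For $\xi\le0$ it is positive, while the right side is negative because $b\theta>1$.

Moreover, $\alpha+a(1-V)\ge g$ on the support of $\phi_1$. Hence
$$\big(\phi_1,\ (1-V)_+\big)(x-s_1t)$$
is a subsolution of (12) wherever $q=\kappa$. It is bounded by $(\theta,1-\eta)$ and vanishes far to the right.

Translate both waves so that their profiles vanish on $[0,\infty)$. Their first components are then at least $\gamma$ on $(-\infty,-R_0]$, for some $R_0$.

### Step 2. Crossing one period

For large $L$, put $\Pi=L/\kappa+L/\beta+2$. Choose a smooth $\Pi$-periodic function $q$ with mean zero such that
$$-\beta\le q\le\kappa,\qquad q=\kappa\ \text{ on }[0,L/\kappa].$$
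For example, let $q=-\beta$ on an interval of length $L/\beta$, and use two transitions of length $1$ and mean zero.

Let $Z$ solve (12) with datum $(\varphi,0)$, where $\varphi$ is smooth, $0\le\varphi\le\gamma$, $\varphi=\gamma$ on $(-\infty,-1]$, and $\varphi=0$ on $[0,\infty)$. Comparison with the slow wave gives:

> **(S)** If $u(t_0,\cdot)\ge\gamma$ on $(-\infty,X]$, then $u(t,x)\ge\gamma$ for $t\ge t_0$ and $x\le X+s_0(t-t_0)-R_0$.

By (S) and (U), there is $t_1$, independent of $L$, such that $Z\ge(\theta,1-\eta)$ for $t\ge t_1$ and $x\le0$.

Let $t_2=t_1+L/(\kappa s_1)$. On $[t_1,t_2]\times[0,L/\kappa]$, compare $Z$ with the fast wave evaluated at $x-s_1(t-t_1)$. The wave vanishes at $t=t_1$ and at $x=L/\kappa$, and it lies below $Z$ at $x=0$. Hence $u(t_2,\cdot)\ge\gamma$ on $(-\infty,L/\kappa-R_0]$.

Applying (S) and (U) once more, we obtain
$$u(T,\cdot)\ge\frac34\ \text{ on }(-\infty,\Pi],\qquad T=\frac L{\kappa s_1}+\frac L{\beta s_0}+O(1).\tag{14}$$
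By (13), we can fix $L$ so large that $\Pi/T>c$.

### Step 3. The tube

We realize the drift by a thin domain, as in [HR]. The function
$$h(x_1)=\exp\Big(-\frac1{N-1}\int_0^{x_1}q\Big)$$
is periodic, because $q$ has mean zero. For a small $\epsilon>0$, let
$$\Sigma=\{(x_1,y)\in\mathbb R\times\mathbb R^{N-1}:\ |y|<\epsilon h(x_1)\}.$$
Let $\hat Z$ solve the Neumann problem in $\Sigma$ with datum $(\varphi(x_1),0)$. Put
$$Z^\epsilon=Z(t,x_1)+\frac{|y|^2}2\,\frac{h'}h\,Z_{x_1}(t,x_1).$$

All derivatives of $Z$ are bounded on $[0,T]\times\mathbb R$. Since $(N-1)h'/h=-q$, we get
$$Z^\epsilon_t-\mathsf D\Delta Z^\epsilon=F(Z)+O(\epsilon^2).$$
The outward normal is parallel to $(-\epsilon h',\,y/|y|)$. The terms of order $\epsilon$ in the normal derivative cancel, so $\partial_\nu Z^\epsilon=O(\epsilon^3)$.

Thus $\hat Z-Z^\epsilon$ solves a linear cooperative system with bounded coefficients. Its source and initial datum are $O(\epsilon^2)$, and its Neumann datum is $O(\epsilon^3)$. Compare it with
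$$\pm K\epsilon^2e^{Kt}(1+|y|^2)\,\mathbf 1,$$
where $K$ is large and independent of $\epsilon$. This gives $\hat Z-Z=O(\epsilon^2)$ on $[0,T]\times\Sigma$. By (14), we can fix $\epsilon$ so that $\epsilon h<1$ and $\hat u(T,\cdot)\ge2/3$ on $\{x_1\le\Pi\}$.

Lemma 8 now provides $A>\Pi$ with the following property.

> **(R)** Consider any $[0,1]^2$-valued solution in $\Sigma\cap\{|x_1|<A\}$, with the Neumann condition on $\partial\Sigma$. If $u(t,\cdot)\ge\gamma$ on $\{-A<x_1\le0\}$, then $u(t+T,\cdot)\ge\gamma$ on $\{0\le x_1\le\Pi\}$.

Take any invasion data in $\Sigma$. By (H), $u\ge\gamma$ on $[t_0,\infty)\times\{-A\le x_1\le0\}$ for some $t_0$. By (R), periodicity and induction, for every $n$,
$$u\ge\gamma\quad\text{on }[t_0+nT,\infty)\times\{-A\le x_1\le n\Pi\}.$$
Since $\Pi/T>c$, properties (U) and (H) give part (a).

### Step 4. All directions

For each $i$ and each sign, let $\Sigma_i^\pm$ be an isometric copy of $\Sigma$ with origin at $\pm2e_{i+1}$ (indices modulo $N$), pointing in the direction $\pm e_i$. These $2N$ tubes are disjoint outside $B_{10}$. Let $J$ be a smooth domain that coincides with their union outside $B_{10}$.

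For a large integer $n$, let $\Omega$ be the $n\Pi\mathbb Z^N$-periodic domain that coincides with $J$ in $[-n\Pi/2,n\Pi/2]^N$. Neighbouring lattice points are joined by one tube in each direction. For $N=2$, the components of the complement are bounded.

Fix an integer $j_0$ with $j_0\Pi>A+10$, and put $\mathcal K=\overline J\cap\overline B_{j_0\Pi+3}$. Call a lattice point $z$ *occupied from time $t_0$* if $u\ge\gamma$ on $[t_0,\infty)\times(z+\mathcal K)$.

Suppose that $z$ is occupied from time $t_0$, and let $z'$ be a neighbour. Along the tube pointing from $z$ to $z'$, apply (R) at the cross-sections $j\Pi$ with $j_0\le j\le n-j_0$. For $t\ge t_0+nT$, this gives $u\ge\gamma$ on one period of that tube near $z'$. Relative to $z'$, this piece is one of $2N$ bounded sets that do not depend on $n$.

Apply (H) in $J$ to a datum $(\varphi_1,0)$ supported in that piece, with $\varphi_1\le\gamma$, and then apply Lemma 8 in $J$. We obtain $T'$, independent of large $n$, such that $z'$ is occupied from time $t_0+nT+T'$.

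Fix $n$ so large that $c':=n\Pi/(nT+T')>c$. By (H) in $\Omega$, the origin is eventually occupied. By (H), comparison and periodicity, $u\ge\gamma$ on the whole cell of an occupied point after a fixed delay. Hence
$$u(t,x)\ge\gamma\quad\text{whenever}\quad t\ge C+\frac1{c'}\sum_i|x_i| .$$
Since $\sum_i|x_i|\le\sqrt N|x|$, property (U) gives part (b). ∎

## 7. Proofs of Theorem 3 and the Corollary

Theorem 4 with $\Omega=\mathbb R^N$ gives $\bar c\ge c_*\ge c_0$. The tubes of Theorem 2 are admissible, so $\bar c\ge\Gamma$ for every allowed pair $(\kappa,\beta)$.

**(a)** The upper bound is §4.1. For the lower bound, take $\beta=c_0/2$. With $s_+=2+\kappa$, we have $\Gamma\to2$ as $\kappa\to0$. Fix $\kappa$ so that this value of $\Gamma$ exceeds $2-\varepsilon$. If $d\ge d_0(1+r)$ and $d_0$ is large, then
$$d\kappa-2\sqrt{dr}\ge d_0\big(\kappa-2/\sqrt{d_0}\big)\ge2+\kappa,$$
so $s_+$ does equal $2+\kappa$.

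**(b)** This follows from §4.2 and §4.3.

**(c)** The first assertion is §4.5. The upper bound for the limit is §4.4, which also settles the case $d=4$.

Let $d>4$ and $m=\sqrt\alpha/(\sqrt d-1)$. Take $\kappa=m$ and $\beta=m(\sqrt d-2)$, so that $s_-=m\sqrt d$. The hypothesis says that $(d-1)m\le2$, so $s_+\to dm$ as $r\to0$. Consequently,
$$\Gamma\ \longrightarrow\ m\,\frac{1+\dfrac1{\sqrt d-2}}{\dfrac1d+\dfrac1{\sqrt d\,(\sqrt d-2)}}=\frac{dm}2=\frac{dc_0}{4(\sqrt d-1)} .$$
This matches §4.4. It exceeds $c_0$, because $(\sqrt d-2)^2>0$.

If $a>5/9$ and $d>4$, choose $d'\in(4,d]$ with $(1+\sqrt{d'})\sqrt\alpha\le2$. Use the pair $(\kappa,\beta)$ associated with $d'$. Since $\Gamma$ is increasing in $s_+$, we get $\liminf_{r\to0}\bar c>c_0$. ∎

**Proof of the Corollary.** Choose $a$ so close to $1$ that $\Lambda c_0<1/\sqrt N$, and take any $b>1$. Let $d=2d_0$, where $d_0$ is given by part (a) with $\varepsilon=1/2$. By §4.5, we can choose $r\le1$ so small that $c_*=c_0$. The proof of (a) gives $\Gamma>1$. Apply Theorem 2(b) with $c=1$. ∎

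## References

[AHR] J. An, C. Henderson, L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.

[AW] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[BHM] H. Berestycki, F. Hamel, H. Matano, Bistable traveling waves around an obstacle, *Comm. Pure Appl. Math.* 62 (2009).

[BHN1] H. Berestycki, F. Hamel, N. Nadirashvili, The speed of propagation for KPP type problems. I: Periodic framework, *J. Eur. Math. Soc.* 7 (2005).

[BHN2] H. Berestycki, F. Hamel, N. Nadirashvili, The speed of propagation for KPP type problems. II: General domains, *J. Amer. Math. Soc.* 23 (2010).

[Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[Du] R. Ducasse, Propagation properties of reaction-diffusion equations in periodic domains, *Anal. PDE* 13 (2020).

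[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

[GHS] H. Guo, F. Hamel, W.-J. Sheng, On the mean speed of bistable transition fronts in unbounded domains, *J. Math. Pures Appl.* 136 (2020).

[HR] J. K. Hale, G. Raugel, Reaction-diffusion equation on thin domains, *J. Math. Pures Appl.* 71 (1992).

[HZ] F. Hamel, M. Zhang, Reaction-diffusion fronts in funnel-shaped domains, arXiv:2102.08017.

[K] Y. Kan-on, Fisher wave fronts for the Lotka–Volterra competition model with diffusion, *Nonlinear Anal.* 28 (1997).

[LLW] M. A. Lewis, B. Li, H. F. Weinberger, Spreading speed and linear determinacy for two-species competition models, *J. Math. Biol.* 45 (2002).

[LMN] M. Lucia, C. B. Muratov, M. Novaga, Linear vs. nonlinear selection for the propagation speed of the solutions of scalar reaction-diffusion equations invading an unstable equilibrium, *Comm. Pure Appl. Math.* 57 (2004).

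[LWL] B. Li, H. F. Weinberger, M. A. Lewis, Spreading speeds as slowest wave speeds for cooperative systems, *Math. Biosci.* 196 (2005).

[Mo] J. Moser, A Harnack inequality for parabolic differential equations, *Comm. Pure Appl. Math.* 17 (1964).

[MXZ] S. Ma, D. Xiao, M. Zhou, Sharp thresholds for linear determinacy and zero wave speed in Lotka–Volterra competition–diffusion systems, arXiv:2610.16748.

[R] L. Rossi, Stability analysis for semilinear parabolic problems in general unbounded domains, arXiv:2001.05743.

[WXZ] C.-H. Wu, D. Xiao, M. Zhou, Complete classification of traveling waves and resolution of linear conjecture in monostable systems, arXiv:2409.12463.

[YS] Y.-Y. Yan, W.-J. Sheng, The speeds of propagation for the monostable Lotka–Volterra competition-diffusion system in general unbounded domains, arXiv:2603.23834.
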